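# Convex functions have convex $C^2$ Lusin approximations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a convex function on an open convex subset of $\mathbb R^n$ whose graph contains no line. We prove that $f$ agrees with a convex $C^2$ function outside a set of arbitrarily small measure. This solves a problem of Azagra and Hajłasz and disproves a conjecture of Goldstein and Hajłasz. It follows that the boundary of every compact convex body agrees with the boundary of a $C^2$ convex body outside a set of arbitrarily small area.

## 1. Introduction

Let $U\subset\mathbb R^n$ be nonempty, open and convex, and let $f:U\to\mathbb R$ be convex. Alberti [1], Imomkulov [13], and Evans and Gangbo [10] showed that convex functions agree with $C^2$ functions outside sets of arbitrarily small measure. Their approximants come from Whitney's extension theorem and need not be convex. The best known results with *convex* approximants are the following.

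- If the graph of $f$ contains no line, there are convex approximants of class $C^{1,1}_{\rm loc}$. This is due to Azagra and Hajłasz [6], who used the extension theorem of Azagra [2], and to Azagra, Cappello and Hajłasz [3].
- If $f$ is locally strongly convex, there are convex approximants of class $C^2$ (Azagra, Drake and Hajłasz [4]). The analogue for locally strongly convex bodies is in [5].
- If $n=1$, there are always convex approximants of class $C^2$ (Goldstein and Hajłasz [12]).

The general $C^2$ problem was posed in [6, Problems 1.2 and 1.3]. Goldstein and Hajłasz record it as open for $n\ge2$. They conjecture that the answer is negative in every such dimension, even on the unit ball [12, Conjecture 1.4]. We show that the answer is positive.

**Theorem A.** *Let $U\subset\mathbb R^n$ be open and convex, and let $f:U\to\mathbb R$ be a convex function whose graph contains no line. For every $\varepsilon>0$ there is a convex function $v\in C^2(U)$ such that*
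$$f\le v\le f+\varepsilon\quad\text{on }U,\qquad |\{x\in U: v(x)\ne f(x)\}|<\varepsilon .$$

The hypothesis holds automatically if $U$ is bounded. It is also sharp.

**Corollary B.** *A convex function $f:U\to\mathbb R$ agrees with convex $C^2$ functions outside sets of arbitrarily small measure if and only if $f\in C^2(U)$ or the graph of $f$ contains no line.*

**Corollary C.** *Let $K\subset\mathbb R^n$, $n\ge2$, be a closed convex set that contains no line, with $0\in\operatorname{int}K$. For every $\varepsilon\in(0,1)$ there is a closed convex set $K'$ with $C^2$ boundary such that*
$$(1-\varepsilon)K\subset K'\subset K,\qquad \mathcal H^{n-1}(\partial K\,\triangle\,\partial K')<\varepsilon .$$

### Method

The idea of [2] is to replace the patching of convex functions by envelopes. One-sided second-order bounds pass to the envelope of an arbitrary family, however much its members overlap. Coercivity keeps these bounds local when one convexifies.

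We use this idea twice. In Section 2 we take the convex envelope of a majorant built from paraboloids, as in [2] and in Kirchheim and Kristensen [14]. This replaces $f$ by a convex function $u\in C^{1,1}_{\rm loc}$ with good boundary behaviour. We then mollify $u$ with a variable radius:
$$v(x)=\int u(x+r(x)z)\,\rho(z)\,dz .$$
Such a mollification usually destroys convexity, so we construct the radius as a second envelope. It is a regularized supremum of bumps $b$, each satisfying a one-sided bound *relative to $u$*, of the form $D^2b\ge-a\,D^2u$. This bound keeps $v$ convex even where $D^2u$ degenerates.

The bumps are supported on Caffarelli's centered sections [9]. Their union has small measure by a covering lemma that holds for every convex function. That lemma is a version of the engulfing property of Macbeath regions [7, 11]. The regularization of the radius is Lieberman's construction [15].

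### Notation

$B_t$ is the closed ball of radius $t$ about $0$, and
$$\Delta_wg(x)=g(x+w)+g(x-w)-2g(x).$$
Matrices carry the operator norm. We fix an even function $\rho\in C^\infty(\mathbb R^n)$ supported in $B_1$, with $\rho\ge0$ and $\int\rho=1$. Constants $C,C_1,C_2$ depend only on $n$ and $\rho$, and $C$ may change from line to line.

## 2. The first envelope

**Lemma 2.1.** *If the graph of $f$ contains no line, then after adding an affine function to $f$ we have $f(x)\ge c|x|$ on $U$ for some $c>0$.*

*Proof.* Let $f^*(p)=\sup_{x\in U}(\langle p,x\rangle-f(x))$. Suppose the nonempty convex set $\{f^*<\infty\}$ lies in a hyperplane $\langle p,e\rangle=\alpha$. Then $f^{**}(x+te)=f^{**}(x)+\alpha t$ for all $x,t$. The interior of $\{f^{**}<\infty\}$ is $U$, and $f^{**}=f$ there. So the graph of $f$ contains a line, a contradiction.

Hence $f^*\le M$ on some ball $p_0+B_c$. This gives $f(x)\ge\langle p_0,x\rangle+c|x|-M$. ∎

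Call a function $g:U\to\mathbb R$ **steep** if it has the following property:

> If $\ell_j\le g$ are affine functions with bounded gradients, and $(y_j)$ is a bounded sequence in $U$ with $(g-\ell_j)(y_j)\to0$, then $(y_j)$ stays in a compact subset of $U$.

When $U=\mathbb R^n$, every function is steep.

**Proposition 2.2.** *Let $f$ be convex with $f\ge c|x|$ on $U$, and let $\varepsilon>0$. There is a steep convex function $u\in C^{1,1}_{\rm loc}(U)$ with $f\le u\le f+\varepsilon$ and $|\{u\ne f\}|<\varepsilon$.*

*Proof.* Put $d(x)=\min\{1,\operatorname{dist}(x,\partial U)\}$, with $d=1$ if $U=\mathbb R^n$. This function is concave on $U$. Fix a point $x_*\in U$.

*Step 1: a semiconcave majorant.* Let $B\subset U$ be a closed ball. Let $g_M$ be the infimum of all functions $M|x|^2+\text{affine}$ that dominate $f$ on $B$. Then $g_M\ge f$ on $B$, and $g_M-M|x|^2$ is concave there.

If $f$ is $\kappa$-Lipschitz on $B$, the paraboloids $f(y)+\kappa^2/(4M)+M|x-y|^2$ show that $g_M\le f+\kappa^2/(4M)$. By Alexandrov's theorem, $f$ has a second-order Taylor expansion at almost every $y\in B$. At such a point, $g_M(y)=f(y)$ for all large $M$. Thus $|B\cap\{g_M\neq f\}|\to0$ as $M\to\infty$.

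Combine these majorants by a smooth, locally finite partition of unity subordinate to the interiors of such balls, taking $M$ large on each ball. Multiplication by a nonnegative smooth function preserves local semiconcavity. We obtain a locally semiconcave $g_0$ on $U$ with
$$f\le g_0\le f+\varepsilon d/2,\qquad |\{g_0\ne f\}|<\varepsilon/2 .$$

*Step 2: steepness.* If $U=\mathbb R^n$, put $g=g_0$. Otherwise choose $\tilde d\in C^\infty(U)$ with $d/2\le\tilde d\le d$. Since $\partial U$ is a closed null set, there is a smooth $\chi:\mathbb R^n\to[0,1]$, equal to $1$ near $\partial U$, such that $\{\chi>0\}$ has measure less than $\varepsilon/2$ and lies within distance $\varepsilon^2/4$ of $\partial U$. Put
$$\psi=\chi\cdot\big(\varepsilon/2-\tilde d^{\,1/2}\big),\qquad g=g_0+\psi .$$
Then $g$ is locally semiconcave, $f\le g\le f+\varepsilon$, and $|\{g\ne f\}|<\varepsilon$.

Suppose $g$ is not steep. Then there are affine $\ell_j\le g$ with $|\nabla\ell_j|\le M$, and points $y_j\to y\in\partial U$ with $(g-\ell_j)(y_j)\to0$. For small $t>0$ put $z_j=(1-t)y_j+tx_*$ and $z=\lim z_j\in U$. Since $f$ is convex and nonnegative, $f(z_j)\le f(y_j)+tf(x_*)$. Hence
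$$-Mt|x_*-y_j|-o(1)\le g(z_j)-g(y_j)\le tf(x_*)+\tfrac\varepsilon2d(z_j)+\psi(z_j)-\psi(y_j).$$
Let $j\to\infty$. We have $\psi(y_j)\to\varepsilon/2$, $\chi(z)=1$, and $d(z)\le t|x_*-y|$. It follows that $\tilde d(z)^{1/2}=O(t)$ as $t\to0$. But concavity of $d$ gives $\tilde d(z)\ge t\,d(x_*)/2$, a contradiction. So $g$ is steep.

*Step 3: the convex envelope.* Let $u$ be the convex envelope of $g$ on $U$. Then $f\le u\le g$, which gives both approximation properties. By [16, Corollary 17.1.5],
$$u(y)=\inf\Big\{\sum_{i=0}^n\lambda_ig(x_i):\ x_i\in U,\ \lambda_i\ge0,\ \sum\lambda_i=1,\ \sum\lambda_ix_i=y\Big\}.$$

Let $\ell_j\le u$ be affine with bounded gradients, and let $(y_j)$ be bounded with $(u-\ell_j)(y_j)\to0$. Given positive numbers $\tau_j\to0$, choose representations
$$y_j=\sum_i\lambda_{ij}x_{ij},\qquad \sum_i\lambda_{ij}g(x_{ij})\le u(y_j)+\tau_j,\qquad \lambda_{0j}\ge\frac1{n+1}.$$
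Since $\ell_j(x_*)\le u(x_*)$, the numbers $\ell_j(y_j)$, and hence $u(y_j)$, are bounded above. Since $g\ge0$ and $g\ge\ell_j$,
$$c|x_{0j}|\le g(x_{0j})\le(n+1)(u(y_j)+\tau_j),$$
$$0\le(g-\ell_j)(x_{0j})\le(n+1)\big((u-\ell_j)(y_j)+\tau_j\big)\to0 .$$
By steepness of $g$, the points $x_{0j}$ stay in a compact subset of $U$. As $d(y_j)\ge d(x_{0j})/(n+1)$, so do the points $y_j$. Thus $u$ is steep.

Finally, let $y_j$ lie in a compact subset of $U$, and let $0\ne w_j\to0$. Apply the preceding paragraph with $\ell_j$ supporting $u$ at $y_j$ and $\tau_j=|w_j|^2$. Replacing $x_{0j}$ by $x_{0j}\pm w_j/\lambda_{0j}$ gives representations of $y_j\pm w_j$ for large $j$. By local semiconcavity of $g$,
$$0\le\Delta_{w_j}u(y_j)\le\lambda_{0j}\,\Delta_{w_j/\lambda_{0j}}g(x_{0j})+2\tau_j=O(|w_j|^2).$$
The sequences were arbitrary, so $\Delta_wu/|w|^2$ is locally uniformly bounded for small $w$. Therefore the distributional Hessian of $u$ is locally bounded, and $u\in C^{1,1}_{\rm loc}(U)$. ∎

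Theorem A follows from Lemma 2.1, Proposition 2.2 and the next proposition, applied with a smaller $\varepsilon$.

**Proposition 2.3.** *Let $u\in C^{1,1}_{\rm loc}(U)$ be convex and steep, with $u\ge c|x|$ for some $c>0$. For every $\varepsilon>0$ there is a convex $v\in C^2(U)$ with $u\le v\le u+C\varepsilon$ and $|\{v\ne u\}|\le C\varepsilon$.*

We fix such $u$ and $\varepsilon$ throughout Sections 3–5.

## 3. Centered sections

The first lemma is standard in Monge–Ampère theory [9]. We include a proof because $U$ may have a boundary.

**Lemma 3.1.** *For $x\in U$ and $h>0$ there is an affine function $\ell$ with $\ell(x)=u(x)+h$ such that the open convex set $S=\{y\in U:u(y)<\ell(y)\}$ is bounded and has barycenter $x$. With $\phi=\ell-u$ and $T=S-x$,*
$$-T\subset nT,\qquad \phi\le(n+1)h\ \text{ on }U. \tag{3.1}$$

*Proof.* Consider
$$V(p)=\int_U\big(u(x)+h+\langle p,y-x\rangle-u(y)\big)_+\,dy .$$
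This function is lower semicontinuous by Fatou's lemma, and $V(0)<\infty$. Integrating over a small ball about $x$ shows that $V(p)\to\infty$ as $|p|\to\infty$. Let $p$ be a minimizer, and put $\ell(y)=u(x)+h+\langle p,y-x\rangle$.

By concavity, $\phi\ge h/2$ on the open convex set $x+\frac12T$. This set therefore has finite measure, so it is bounded. Choose $M$ with $T\subset\operatorname{int}B_M$. Concavity gives $\phi(y)\le h-h|y-x|/M$ for $y\in U$ with $|y-x|\ge M$. So, for slopes near $p$, the integrands vanish outside a fixed bounded set. The set $\{\phi=0\}\subset\partial S$ is null. We may therefore differentiate under the integral, and we get $0=\nabla V(p)=\int_S(y-x)\,dy$.

The inclusion $-T\subset nT$ holds for every bounded open convex set with barycenter $0$. This is the Minkowski–Radon theorem [8]. If $y\in S$, then $y'=x-(y-x)/n\in S$ and $x=(y+ny')/(n+1)$. Hence $h=\phi(x)\ge\phi(y)/(n+1)$. Outside $S$ we have $\phi\le0$. ∎

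Fix one such set $S=S(x,h)$ for each pair $(x,h)$, and call $h$ its height. Write $\sigma S=x+\sigma T$.

**Lemma 3.2.** *For each compact $Q\subset U$ there are $h_0>0$ and a compact convex set $P\subset U$ containing $S(x,h)$ for all $x\in Q$ and $0<h\le h_0$.*

*Proof.* Otherwise there are $x_j\in Q$, $h_j\to0$ and $y_j\in S(x_j,h_j)$ such that $y_j$ leaves every compact subset of $U$. Let $\ell_j$ be the corresponding affine functions and $\ell_j'=\ell_j-(n+1)h_j$.

By (3.1), $\ell'_j\le u$. Also $u-\ell_j'\le(n+1)h_j$ at both $x_j$ and $y_j$. Since $u$ is bounded near $Q$, the gradients of the $\ell_j'$ are bounded.

With $w_j=(y_j-x_j)/n$ we have $x_j\pm w_j\in S(x_j,h_j)$. Thus
$$2c|w_j|\le u(x_j+w_j)+u(x_j-w_j)\le2\ell_j(x_j)=2u(x_j)+2h_j .$$
So $(y_j)$ is bounded. This contradicts steepness. ∎

The next lemma requires no doubling hypothesis on the Monge–Ampère measure of $u$.

**Lemma 3.3 (covering).** *If $\mathcal F$ is a family of centered sections with bounded heights and $0<\sigma\le\frac12$, then*
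$$\Big|\bigcup_{S\in\mathcal F}S\Big|\le C\sigma^{-n}\Big|\bigcup_{S\in\mathcal F}\sigma S\Big| .$$

*Proof.* Let $S=x+T$ and $S'=x'+T'$ have heights $h,h'$ and defining functions $\phi,\phi'$. We first show that
$$h'\le2h\ \text{ and }\ \tfrac12S\cap\tfrac12S'\neq\emptyset\quad\Longrightarrow\quad S'\subset x+CT. \tag{3.2}$$
Take $z\in\frac12S\cap\frac12S'$ and $w\in\frac1{2n}T'$. By (3.1), $z\pm w\in S'$, and so
$$\Delta_wu(z)=2\phi'(z)-\phi'(z+w)-\phi'(z-w)\le4(n+1)h .$$
Consequently
$$\phi(z+w)=2\phi(z)-\phi(z-w)-\Delta_wu(z)\ge-5(n+1)h .$$
Since $\phi(z)\ge h/2$, concavity gives $\phi(z+\theta w)>0$ for $\theta=1/(12(n+1))$. Thus $\theta w\in T-T\subset(n+1)T$. This shows $T'\subset CT$. Since $S'\subset z+T'-T'\subset z+(n+1)T'$, (3.2) follows.

Now we use Vitali's argument. Sort $\mathcal F$ into dyadic classes by height, starting with the largest heights. From each class in turn, select a maximal subfamily whose halves $\frac12S$ are disjoint from each other and from all halves selected earlier. The halves are open, so this gives a countable family $(S_i)$.

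Every $S'\in\mathcal F$ satisfies the hypothesis of (3.2) with some $S=S_i$. Therefore
$$\Big|\bigcup_{S\in\mathcal F}S\Big|\le C\sum_i|S_i|=C\sigma^{-n}\sum_i|\sigma S_i| .$$
The sets $\sigma S_i$ are disjoint, and the lemma follows. ∎

For $t>0$ and $y+B_t\subset U$, define the *Hessian at scale $t$* by
$$H_t(y)=\int D^2u(y+tz)\rho(z)\,dz=t^{-2}\int u(y+tz)D^2\rho(z)\,dz .$$
It is continuous in $(y,t)$. By Lebesgue's differentiation theorem, $H_t(y)\to D^2u(y)$ as $t\to0$ for almost every $y$.

A section of height comparable to $t^2$ may be much longer than $t$. Nevertheless, $H_t$ varies slowly along it.

**Lemma 3.4.** *Let $S=S(x,h)$. Suppose that $S+B_\delta\subset U$, that $\nabla u$ is $L$-Lipschitz on $S+B_\delta$, and that $h\le L\delta^2$. Then:*

1. *$|\nabla\phi|\le(n+2)\sqrt{Lh}$ on $S$.*
2. *For $0<t\le\delta$, $0<\sigma\le1$ and $y\in\sigma S$,*
$$|H_t(y)-H_t(x)|\le C_1\sigma\,(ht^{-2}+L).$$

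*Proof.* (1) Let $y\in S$, $|e|=1$ and $\tau=\sqrt{h/L}\le\delta$. Then
$$(n+1)h\ge\phi(y+\tau e)\ge\tau\langle\nabla\phi(y),e\rangle-h/2 ,$$
which gives the bound.

(2) Put $m=(n+1)h+Lt^2$. For $y'\in S$ and $|z|\le1$,
$$m\ge\phi(y'+tz)=2\phi(y')-\phi(y'-tz)-\Delta_{tz}u(y')\ge-m .$$
Write $y=x+\sigma w$ with $w\in T$. The function $\tau\mapsto\phi(x+\tau w+tz)$ is concave on $[-1/n,1]$, and its absolute value there is at most $m$. Comparing slopes gives
$$|\phi(y+tz)-\phi(x+tz)|\le2nm\sigma .$$
Now use $H_t(\cdot)=-t^{-2}\int\phi(\cdot+tz)D^2\rho(z)\,dz$. ∎

## 4. The second envelope

### Parameters

Let $\Lambda\ge1$ be sufficiently large in terms of $n$ and $\rho$. No constant $C$ below depends on $\Lambda$.

Choose compact sets $Q_1\subset Q_2\subset\cdots\subset U$ whose interiors cover $U$. Let $h_k$ and $P_k\supset Q_k$ be given by Lemma 3.2 for $Q_k$. Choose $\delta_k>0$ with $P_k+B_{\delta_k}\subset U$. Choose $1\le L_1\le L_2\le\cdots$ such that $\nabla u$ is $L_k$-Lipschitz on $P_k+B_{\delta_k}$. Set
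$$\Lambda_k=4^k\Lambda L_k ,$$
and choose $\sigma_k\in(0,\frac12]$ with
$$C_1\sigma_k(\Lambda_k+L_k)\le2^{-k-2}. \tag{4.1}$$

Only now do we choose the scales. For $0<s\le\delta_k$ let
$$N_k(s)=\{y\in P_k:\ |H_t(y)-H_{t'}(y)|>2^{-k-1}\text{ for some }t,t'\in(0,s]\}.$$
These sets are relatively open in $P_k$, and they decrease to a null set as $s\downarrow0$. So we can choose $s_1>s_2>\cdots$ tending to $0$ with
$$\Lambda_ks_k^2\le\min\{h_k,\ L_k\delta_k^2,\ \varepsilon\},\qquad |N_k(s_k)|\le2^{-k}\sigma_k^n\,\varepsilon . \tag{4.2}$$
In particular $s_k\le\Lambda^{-1/2}\delta_k$.

### Bad triples and their bumps

Call a triple $(k,x,s)$ **bad** if
$$x\in Q_k,\qquad s_{k+1}\le s\le s_k,\qquad |H_s(x)-H_{s_k}(x)|>2^{-k}.$$
We call $k$ its *level*. To a bad triple we attach the section $S=S(x,h)\subset P_k$ of height $h=\Lambda_ks^2$, its defining function $\phi$, and the bump
$$b=2s\,(\phi_+/h)^2 ,$$
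extended by zero outside $U$. Then $b\in C^{1,1}(\mathbb R^n)$ and $\{b>0\}=S$. By (4.2), Lemma 3.4 applies to $S$ with $L=L_k$ and $\delta=\delta_k$.

Let $R$ be the supremum of the bumps of all bad triples, with $R=0$ if there are none. Let
$$\Omega=\{R>0\}\subset U .$$
This is the union of the attached sections, so it is open.

**Lemma 4.1.** $|\Omega|\le C\varepsilon$.

*Proof.* Let $S$ be attached to the bad triple $(k,x,s)$, and let $y\in\sigma_kS$. For $t=s$ and for $t=s_k$ we have $ht^{-2}\le\Lambda_k$. So Lemma 3.4(2) and (4.1) give $|H_t(y)-H_t(x)|\le2^{-k-2}$. Hence $|H_s(y)-H_{s_k}(y)|>2^{-k-1}$, and therefore $\sigma_kS\subset N_k(s_k)$.

By Lemma 3.3 and (4.2), the union of the sections of level $k$ has measure at most $C2^{-k}\varepsilon$. Sum over $k$. ∎

The bump $b$ of a bad triple $(k,x,s)$ has the following three properties.

*Size.* By (3.1),
$$b(x)=2s,\qquad 0\le b\le2(n+1)^2s\le Cs_k. \tag{4.3}$$

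*Slope.* We have $\nabla b=4sh^{-2}\phi_+\nabla\phi$ and $\phi_+/h=\sqrt{b/(2s)}\le n+1$. Lemma 3.4(1) gives
$$|\nabla b|\le C_2\Lambda^{-1/2}\,2^{-k}\min\{1,\sqrt{b/s_{k+1}}\}.$$
Thus every bump satisfies
$$|\nabla b|\le\omega(b),\qquad\text{where}\quad \omega(t)=C_2\Lambda^{-1/2}\sup_{j\ge1}2^{-j}\min\{1,\sqrt{t/s_{j+1}}\}. \tag{4.4}$$
The function $\omega$ is nondecreasing, and $\omega(t)\to0$ as $t\to0$. We take $\Lambda$ so large that $\omega\le\frac18$.

*Convexity relative to $u$.* Almost everywhere in $U$,
$$D^2b=4sh^{-2}\big(\mathbf 1_S\,\nabla\phi\otimes\nabla\phi-\phi_+D^2u\big)\ge-a_bD^2u,\qquad a_b:=4(n+1)s/h .$$
Using $h=\Lambda_ks^2$ and (4.3), we conclude that
$$b+a_bu\ \text{ is convex on }U,\qquad a_b\max b\le C/\Lambda_k. \tag{4.5}$$

By (4.3) and (4.4), $R$ is bounded and $\frac18$-Lipschitz on $\mathbb R^n$. For $x\in\Omega$ put $\mathcal B_x=x+B_{2R(x)}$. On this ball $\frac34R(x)\le R\le\frac54R(x)$, so $\mathcal B_x\subset\Omega$.

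Let $L(x)$ be the Lipschitz constant of $\nabla u$ on $\mathcal B_x$. Since $R$ is bounded and $R\le\frac18\operatorname{dist}(\cdot,\partial U)$,
$$\sup_{x\in Q\cap\Omega}L(x)<\infty\quad\text{for every compact }Q\subset U. \tag{4.6}$$

**Lemma 4.2.** *If $\Lambda$ is large enough, the following hold for every $x\in\Omega$.*

1. *$R$ is $\omega(2R(x))$-Lipschitz on $\mathcal B_x$.*
2. *$L(x)R(x)^2\le C\varepsilon$.*
3. *There is a number $a\ge0$ with $aL(x)R(x)\le\frac12$ such that $R+au$ is convex on $\mathcal B_x$.*

*Proof.* Every bump is at most $2R(x)$ on $\mathcal B_x$, so (4.4) gives (1).

Call a bump *active* if $b(x)>R(x)/4$. Any other bump is at most $R(x)/2$ on $\mathcal B_x$. So on $\mathcal B_x$ the function $R$ is the supremum of the active bumps.

Let $k$ be the least level of an active bump. Then $x\in P_k$ and $R(x)\le Cs_k\le C\Lambda^{-1/2}\delta_k$. For large $\Lambda$ this gives $\mathcal B_x\subset P_k+B_{\delta_k}$, and hence $L(x)\le L_k$. Now (2) follows from (4.2).

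The sequence $(\Lambda_j)$ is increasing. So, by (4.5), every active bump satisfies
$$a_b\le a:=\frac{C}{\Lambda_kR(x)} .$$
Thus $b+au$ is convex for every active $b$. Taking the supremum shows that $R+au$ is convex on $\mathcal B_x$. Finally, $aL(x)R(x)\le CL_k/\Lambda_k\le C/\Lambda\le\frac12$. ∎

## 5. Proof of Proposition 2.3

### Step 1: regularizing the radius

For $x\in\mathbb R^n$ and $t\ge0$ let
$$G(x,t)=\int R(x+tz)\rho(z)\,dz .$$
This function is nonnegative, $\frac18$-Lipschitz in each of $x$ and $t$, and smooth for $t>0$. By the contraction principle there is a unique $r(x)\ge0$ with
$$r(x)=G(x,r(x)).$$
The function $r$ is $\frac17$-Lipschitz. Also $|r-R|\le r/8$, so
$$\tfrac89R\le r\le\tfrac87R. \tag{5.1}$$
Hence $\{r>0\}=\Omega$. By the implicit function theorem, $r\in C^\infty(\Omega)$.

Fix $x\in\Omega$. For $\xi\in\mathbb R^n$ put $\hat\xi=(\xi,\partial_\xi r(x))\in\mathbb R^{n+1}$. In Steps 1–3, derivatives of functions of $(x,t)$ are evaluated at $(x,r(x))$ unless stated otherwise. Differentiating the equation for $r$ gives
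$$(1-G_t)\nabla r=\nabla_xG,\qquad (1-G_t)\,\partial_\xi^2r=D^2G[\hat\xi,\hat\xi],\qquad |G_t|\le\tfrac18. \tag{5.2}$$

Since $r(x)<2R(x)$, the values of $G$ near $(x,r(x))$ depend only on $R|_{\mathcal B_x}$. The first derivatives of $G$ are integrals of $\nabla R(x+tz)$ against $\rho(z)$ or $z\rho(z)$. One further derivative can be put on the rescaled kernel, at the cost of a factor $C/t$. So Lemma 4.2(1) gives $|DG|+r|D^2G|\le C\omega(2R(x))$. By (5.2),
$$|\nabla r(x)|+r(x)|D^2r(x)|\le C\omega(2R(x)). \tag{5.3}$$

### Step 2: the approximant

For $t\ge0$ and $x+B_t\subset U$, let
$$W(x,t)=\int u(x+tz)\rho(z)\,dz,\qquad\text{and define}\qquad v(x)=W(x,r(x))\quad(x\in U).$$
Then $v=u$ on $U\setminus\Omega$, so $|\{v\ne u\}|\le C\varepsilon$ by Lemma 4.1. On $\Omega$, the function $v$ is smooth.

Let $x\in\Omega$ and $0\le t\le r(x)$. Since $\rho$ is even and $u$ is convex,
$$0\le W_t(x,t)=\int\langle\nabla u(x+tz)-\nabla u(x),z\rangle\rho(z)\,dz\le L(x)\,t. \tag{5.4}$$
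Also $|\nabla_xW(x,t)-\nabla u(x)|\le L(x)t$. Hence
$$0\le v(x)-u(x)\le L(x)r(x)^2,\qquad |\nabla v(x)-\nabla u(x)|\le2L(x)r(x). \tag{5.5}$$
By Lemma 4.2(2) and (5.1), $u\le v\le u+C\varepsilon$.

The chain rule gives
$$\partial_\xi^2v(x)=q(\xi)+W_t\,\partial_\xi^2r(x), \tag{5.6}$$
where
$$q(\xi):=D^2W[\hat\xi,\hat\xi]=\int D^2u(x+rz)\big[\xi+(\partial_\xi r)z,\ \xi+(\partial_\xi r)z\big]\rho(z)\,dz\ \ge0 .$$
Combining this with (5.3) and (5.4), we get
$$|D^2v(x)-H_{r(x)}(x)|\le CL(x)\,\omega(2R(x))\qquad(x\in\Omega). \tag{5.7}$$

### Step 3: $D^2v\ge0$ on $\Omega$

Fix $x\in\Omega$ and take $a$ from Lemma 4.2(3). The function
$$(y,t)\mapsto G(y,t)+aW(y,t)=\int(R+au)(y+tz)\rho(z)\,dz$$
is jointly convex near $(x,r(x))$, because $(y,t)\mapsto y+tz$ is linear for each $z$. Therefore $D^2G[\hat\xi,\hat\xi]\ge-a\,q(\xi)$. By (5.2), $\partial^2_\xi r(x)\ge-\frac87a\,q(\xi)$. Now (5.6), (5.4) and (5.1) give
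$$\partial_\xi^2v(x)\ \ge\ \Big(1-\tfrac{64}{49}\,aL(x)R(x)\Big)q(\xi)\ \ge\ 0 .$$

### Step 4: a continuous candidate for the Hessian

For $x\in Q_k$ put
$$A_k(x)=H_{\max\{r(x),\,s_k\}}(x).$$
This is a continuous function on $Q_k$. We claim that
$$|A_{k+1}-A_k|\le2^{-k}\quad\text{on }Q_k. \tag{5.8}$$
If $r(x)\ge s_k$, the difference at $x$ is zero. Otherwise it equals $H_s(x)-H_{s_k}(x)$, where $s=\max\{r(x),s_{k+1}\}\in[s_{k+1},s_k]$. If (5.8) failed at $x$, the triple $(k,x,s)$ would be bad. Then (4.3) and (5.1) would give $r(x)\ge\frac89\cdot2s>s\ge r(x)$, which is absurd. This proves (5.8).

So $A_k$ converges locally uniformly on $U$ to a continuous matrix field $A$. On $\Omega$ we have $A(x)=H_{r(x)}(x)$. On $U\setminus\Omega$ we have $A=\lim_kH_{s_k}$, which equals $D^2u$ almost everywhere.

Define $E=D^2v-A$ on $\Omega$ and $E=0$ on $U\setminus\Omega$. Then $E$ is continuous on the open set $\Omega$. It is also continuous at every point of $U\setminus\Omega$. This follows from (5.7) and (4.6), because $R$ tends to $0$ at such a point and $\omega(0+)=0$. Thus $A+E$ is continuous on $U$.

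### Step 5: conclusion

Let $w=v-u$. We have $r\le\operatorname{dist}(\cdot,\mathbb R^n\setminus\Omega)$. So (5.5) and (4.6) show that $w\in C^1(U)$, with $\nabla w=0$ on $U\setminus\Omega$.

We check that $\nabla w$ is Lipschitz on each compact convex set $Q\subset U$. Let $x,y\in Q$. If the segment $[x,y]$ lies in $\Omega$, we use that $D^2v=A+E$ is bounded on $Q\cap\Omega$ and that $\nabla u$ is Lipschitz on $Q$. Otherwise $r$ vanishes somewhere on the segment. Then $r(x)+r(y)\le|x-y|$, and we use (5.5) and (4.6).

Hence $v\in C^{1,1}_{\rm loc}(U)$. The derivative of a Lipschitz map vanishes almost everywhere on the zero set of that map. So $D^2v=D^2u=A$ almost everywhere on $U\setminus\Omega$. The distributional Hessian of $v$ is therefore the continuous field $A+E$, and $v\in C^2(U)$.

Finally, $D^2v\ge0$ on $\Omega$ by Step 3, and $D^2v=D^2u\ge0$ almost everywhere on $U\setminus\Omega$. So $v$ is convex. This proves Proposition 2.3 and Theorem A. ∎

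## 6. Consequences

**Proof of Corollary B.** Sufficiency follows from Theorem A. Necessity is the argument of [6, Proposition 1.10], which we recall.

Suppose the graph of $f$ contains a line with direction $(e,\alpha)$. The closed epigraph, and hence its interior, is invariant under translation in that direction. So $U+\mathbb Re=U$ and $f(x+te)=f(x)+\alpha t$.

Let $v$ be convex with $|\{v\ne f\}|<\infty$. On almost every line in $U$ parallel to $e$, the function $v-f$ is convex and vanishes outside a set of finite length. It therefore vanishes on the whole line. By continuity $v=f$. So if $v\in C^2(U)$, then $f\in C^2(U)$. ∎

**Proof of Corollary C.** We follow the level-set and projection arguments of [3, 5, 6]. Let $\mu$ be the Minkowski functional of $K$, and let $M$ be its Lipschitz constant. If $\mu\ge0$ were affine on a line, it would be constant there, and $K$ would contain a line. So Theorem A gives a convex $v\in C^2(\mathbb R^n)$ with
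$$\mu\le v\le\mu+\varepsilon,\qquad |\{v\ne\mu\}|<\varepsilon/(2M).$$
By the coarea formula, there is $t\in(1,2)$ with
$$\mathcal H^{n-1}(\{\mu=t\}\cap\{v\ne\mu\})<\varepsilon/2 .$$
Put $K'=t^{-1}\{v\le t\}$. Since $v(0)<t$, the gradient of $v$ does not vanish on $\{v=t\}$, so $\partial K'$ is of class $C^2$. By construction, $(1-\varepsilon)K\subset K'\subset K$ and $\mathcal H^{n-1}(\partial K\setminus\partial K')<\varepsilon/2$.

The inclusions show that $K$ and $K'$ have the same recession cone. The outer normal to $K'$ at a point $y\in\partial K'\setminus\partial K$ is not in that cone. So the outer normal ray from $y$ meets $\partial K$, at a point outside $K'$. Thus $\partial K'\setminus\partial K$ lies in the image of $\partial K\setminus\partial K'$ under the nearest-point projection onto $K'$. This projection is $1$-Lipschitz, so $\mathcal H^{n-1}(\partial K'\setminus\partial K)<\varepsilon/2$. ∎

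**Remark 6.1 (upper Hessian bounds).** Suppose in Theorem A that $U=\mathbb R^n$ and that $\nabla f$ is $L$-Lipschitz. We can then take $u=f$. By (5.7) and (4.4), $|D^2v|\le L(1+C\Lambda^{-1/2})$. Taking $\Lambda$ large gives $\operatorname{Lip}(\nabla v)\le L+\varepsilon$.

**Remark 6.2 (strong convexity).** Suppose $f-\frac\eta2|x|^2$ is convex, with $\eta>0$. Applying Theorem A to $f-\frac{\eta'}2|x|^2$ gives $\eta'$-strongly convex $C^2$ approximants for every $\eta'\in(0,\eta)$, as in [4]. If $U$ contains no line, we may take $\eta'=\eta$.

**Remark 6.3 (the uniform error).** The special cases treated in [4] and [12] allow an error bound $|v-f|\le\varepsilon(x)$ with any positive continuous function $\varepsilon(x)$. This is impossible in the generality of Theorem A. Take $f=|x_1|$ on $U=(-1,1)^2$, and let $v$ be convex with $|v-f|\le\operatorname{dist}(\cdot,\partial U)^2$. On each vertical segment, $v-f$ is convex and has zero value and zero slope at both ends. Hence $v=f$, which is not differentiable.
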